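# Classical Dynamics and the Cutoff of Blackbody Radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the one-dimensional radiant cavity in which simulations have shown a quasistationary spectrum and exponentially long relaxation times. Keeping infinitely many field modes, we prove that (i) every motion of energy $E$ that starts from an empty cavity has a high-frequency cutoff, bounded by a constant times $E^{1/4}\ln(2+E+t)+E^{3/16}t^{1/4}$, whatever the charge profile and the number of plates; (ii) exponentially slow transfer is not a law of the dynamics, since with a thin charged plate and a heavy neutral one a finite fraction of the energy can reach frequency $\Omega$ in a time polynomial in $\Omega$; and (iii) at fixed time, a thermal plateau obeys $u=O((T\ln T)^{4/3})$, which excludes the Stefan-Boltzmann law $u\propto T^2$ at high temperature.

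*Introduction.—* Jeans suggested that classical radiation escapes the ultraviolet catastrophe because its high frequencies take too long to be excited [1]. The suggestion is a statement about the Newton-Maxwell equations. How fast do these equations allow energy to move up the spectrum?

The most detailed answer so far is numerical. For a one-dimensional cavity, Wang, Casati, and Benenti [2] found an equipartition time exponential in the number of modes. They also found a thermal plateau whose edge advances as $\alpha\ln t$, with $\alpha\propto E^{0.24}$, followed by a tail of width proportional to $E^{0.22}$. They attributed this to the finite bandwidth of mechanical motion and conjectured that a time-dependent cutoff is a general feature. Their fits $u\propto T^B$ for the energy density gave $1.07\le B\le1.21$, which they extrapolated to the Stefan-Boltzmann value $B=2$. They have recently reported exponential times in three dimensions as well [3].

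The available theorems do not cover this situation. Results on the freezing of fast oscillators [4–6] require them to be much faster than the rest of the system. Those that need no condition on the frequency ratios also deteriorate with the number of oscillators [6]. A cavity has infinitely many modes and no gap between slow and fast ones.

Here, we prove the existence of the cutoff for the model of Ref. [2], with no small parameter and no assumption of chaos. The bound contains the observed logarithmic term and a second, algebraic term. We then construct exact solutions showing that, in the class of cavities considered, an algebraic term cannot be avoided.

*Model.—* The cavity goes back to Ref. [7], and we use the version of Ref. [2] in the same units. A chain of $N_p$ plates, of which only the first is charged, is coupled to modes of frequencies $\omega_k=k-\frac12$:

$$
H=\frac12\Big(P_1-\varepsilon\sum_{k\ge1}a_kq_k\Big)^2+\sum_{j=2}^{N_p}\Big[\frac{P_j^2}{2m_j}+\frac\kappa2(z_j-z_{j-1})^2\Big]+\sum_{j=1}^{N_p}\frac{z_j^4}4+\frac12\sum_{k\ge1}(p_k^2+\omega_k^2q_k^2).\tag{1}
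$$

Here $a_k=\int f(x)\cos(\omega_kx)\,dx$, and the charge profile $f$ is any even probability distribution on $|x|\le\delta\le1$. Examples are the bump $f\propto\exp[\delta^2/(x^2-\delta^2)]$ and the thin plate, $a_k\equiv1$. We allow $0<\varepsilon\le2$, $0\le\kappa\le1$, and $m_j\ge m_1=1$. The simulations of Ref. [2] have $\varepsilon=2$ and $\kappa=m_j=1$.

With $b_k=\omega_kq_k+ip_k$, the equations of motion are

$$
\dot b_k=-i\omega_kb_k+i\varepsilon a_k\dot z_1,\qquad m_j\ddot z_j=-z_j^3-\kappa(\mathcal Lz)_j+\delta_{j1}F,\tag{2}
$$

where $\mathcal L\ge0$ is the Laplacian of the chain and $F=-\varepsilon\sum_ka_kp_k$. We write $U=\frac12\sum_k|b_k|^2$ for the field energy, and $U_>(\Omega,t)$ for the part carried by modes with $\omega_k>\Omega$. Throughout, $C$ and $c$ are positive absolute constants that may change from line to line.

*Results.—* We begin with the time needed to excite high frequencies. Both theorems below are proved in the Supplemental Material.

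**Theorem 1.** *Let a solution have energy at most $E$, where $E\ge1$, and set $\nu=E^{1/4}$. For all $\Omega\ge\nu$ and $t\ge0$,*

$$
U_>(2\Omega,t)\le2U_>(\Omega,0)+CE\left[\frac{\varepsilon^2}{\Omega}+(1+t)\,\nu\,e^{-c\Omega/\nu}+\frac{\varepsilon^2\nu^3\,t}{\Omega^4}\right].\tag{3}
$$

*The constants do not depend on $N_p$, $f$, $\varepsilon$, $\kappa$, or the masses.*

The first term in the bracket corresponds to the static $k^{-2}$ tail of a thin plate [2]. If the cavity is initially empty, then for any $\vartheta>0$ the energy above

$$
\Omega_c(t)=C_\vartheta\Big[E^{1/4}\ln(2+E+t)+\varepsilon^{1/2}E^{3/16}t^{1/4}\Big]\tag{4}
$$

is at most $\vartheta E$. Thus the cutoff exists on every trajectory, even when all modes are coupled with equal strength.

The logarithmic part of Eq. (4) has the form observed in Ref. [2], with $1/4$ in place of the fitted exponents $0.24$ and $0.22$. The exponent $1/4$ cannot be lowered: a thin plate of large energy $E$ puts an energy $c\varepsilon^2E$ above frequency $cE^{1/4}$ by time $t=1$ (see Supplemental Material).

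We now turn to the last term of Eq. (3), which the bandwidth argument misses. A fast wave already in the cavity sees a plate whose stiffness $3z_1^2+\kappa$ varies in time. It is therefore Raman scattered into neighboring modes. This requires mechanical motion only at the mode *spacing*, however high the frequency of the wave. The next theorem shows that such steps can add up to a complete cascade.

**Theorem 2.** *There are positive constants $c_0,C_0,p,q$ with the following property. For every sufficiently large $\Omega$, take $N_p=2$, $\kappa=0.13$, the bump profile, and*

$$
\delta=\Omega^{-3},\qquad\varepsilon=\Omega^{-p},\qquad m_2=\Omega^{2q}\varepsilon^{-4}.\tag{5}
$$

*Then there is a solution of energy at most 1 such that, at some time $t_1\le\Omega^q/\varepsilon^2$,*

$$
U(0)\le C_0/\Omega,\qquad U_>(2\Omega,t_1)\ge c_0.\tag{6}
$$

In this solution the charged plate oscillates at a frequency close to $2/5$ throughout, phase locked to a weak seed pulse. The drift of the heavy plate stiffens its potential. To stay locked, the charged plate must give up energy, which it does by pushing the pulse up the ladder of modes. The idea of moving waves through a discrete spectrum by a chirped modulation is that of ladder climbing [8]. Here there is no external drive, and a finite fraction of the energy of a closed system is transferred.

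Let $t_{\min}(\Omega)$ be the infimum of the times in which the transfer (6) can occur, over all cavities (1) and all states of energy at most 1. The two theorems give, for large $\Omega$,

$$
c\,\Omega^4\le t_{\min}(\Omega)\le\Omega^{q+2p}.\tag{7}
$$

No exponential or stretched-exponential freezing estimate can therefore hold uniformly in this class.

A fixed smooth profile does produce slower transfer once $\Omega\gg1/\delta$, simply because $|b_k(t)|\le|b_k(0)|+\varepsilon|a_k|t\sqrt{2E}$. That effect comes from the size of the charge. A related dependence on the profile, including power laws, was obtained in Ref. [9] by a random-phase approximation. The plates there collide, so their motion has no finite bandwidth.

Finally, consider the Stefan-Boltzmann law. Take any ensemble of initially empty cavities of total energy $E\ge1$. Suppose that at time $t$ the mean energy of matter is at most $N_pT$ and that of each mode is at most $T$. This hypothesis expresses the thermal plateau reported in Ref. [2]. Equation (4) with $\vartheta=\frac12$ gives $E\le2T(N_p+1+\Omega_c)$. Solving for $E$, we obtain for $u=\langle U\rangle/2\pi$

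$$
u\le C\Big[N_pT+\big(T\ln(2+T+t)\big)^{4/3}+T^{16/13}t^{4/13}\Big].\tag{8}
$$

At fixed $N_p$ and any fixed time, however long, the high-temperature exponent is thus at most $4/3$. All the values measured in Ref. [2] lie below this number. To reach $u\ge cT^2$ at large $T$, one must wait a time at least of order $T^{5/2}$. Boltzmann's argument does not apply, because it treats $u$ as a function of $T$ alone, whereas the number of thermalized modes depends on the history.

*Summary and discussion.—* We have proved that the classical cavity has a time-dependent cutoff for all motions starting without radiation, and we have identified its frequency scale. The shortest transfer time in the class (1) lies between two powers of the frequency. A thermal plateau cannot obey the Stefan-Boltzmann law at all high temperatures at any one time.

Theorem 1 applies to the simulated model exactly as it stands. Theorem 2 uses special initial data and parameters that depend polynomially on $\Omega$, and we have not optimized its exponents. It does not determine the behavior of typical chaotic motions with equal masses. For these, the Raman matrix element $\varepsilon^2\omega^{-3}$ of Eq. (S7) suggests a frequency diffusion of Kompaneets type [10], with coefficient proportional to $\omega^{-6}$. We therefore conjecture that, for a thin plate at fixed temperature, the logarithmic advance crosses over to $t^{1/8}$. Proving this, and treating the three-dimensional model of Ref. [3], remain open problems.

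## Supplemental Material

Notation introduced in a subsection is local to it.

### Proof of the cutoff bound

We filter the motion in time and show that the energy flux through frequency $\Omega$ is quadratic in the high-frequency displacement. This adapts the commutator estimate of Ref. [11] and the modified energies of Ref. [12]. We may assume that $\Omega/\nu$ is large, since otherwise Eq. (3) is trivial.

For vectors of displacements let $\|x\|^2=\sum_jm_j|x_j|^2$. For functions of time let $\|\cdot\|_*$ be the supremum of the $L^2$ norms over unit intervals. Energy conservation gives $\sum_jz_j^4\le4\nu^4$ and $\|\dot z\|\le\sqrt2\,\nu^2$.

*The force of the field.* Solving the first of Eqs. (2) from a time $t'$ gives

$$
F(t)=-\varepsilon\,\mathrm{Im}\sum_ka_kb_k(t')e^{-i\omega_k(t-t')}-\varepsilon^2\int_{t'}^t\Gamma(t-s)\dot z_1(s)\,ds,
$$

where $\Gamma(t)=\sum_ka_k^2\cos\omega_kt=\pi\sum_n(-1)^n(f*f)(t-2\pi n)$. For the thin plate the last term of $F$ is $-\frac\pi2\varepsilon^2\dot z_1$ when $0<t-t'<2\pi$, so the motion is found stepwise from ordinary differential equations with $L^2$ forcing.

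The measure $\Gamma$ has bounded mass on bounded intervals, and the functions $e^{-i\omega_kt}$ are orthogonal on any interval of length $2\pi$. Hence

$$
\|F\|_*\le C\varepsilon\nu^2,\qquad\|b(t+s)-e^{-i\omega s}b(t)\|_{\ell^2}\le C\varepsilon\nu^2(|s|^{1/2}+|s|).\tag{S1}
$$

*Splitting the motion.* Let $d=c/\nu$ and $t_n=nd$. Let $Z_n$ be the motion of the uncharged chain with the same position and velocity as $z$ at $t_n$. On the complex ball $\|x-z(t_n)\|\le\nu$, the mechanical acceleration is bounded by $C\nu^3$ and has Lipschitz constant $C\nu^2$. By Picard iteration, $Z_n$ is analytic and stays in this ball for complex $|t-t_n|\le4d$. By Gronwall's inequality, $r_n=z-Z_n$ satisfies

$$
\nu^2\|r_n\|+\nu\|\dot r_n\|+\|\ddot r_n\|\le C\|F\|
$$

in the $L^2$ norm on $[t_n-2d,t_n+2d]$.

We patch these pieces with Ehrenpreis cutoffs. Given an integer $\ell\ge2$, convolve the indicator of $|t-t_n|\le d/2$ with a normalized smooth bump of width $d$ and with $\ell$ normalized boxes of width $d/\ell$. The resulting functions $\chi_n$ sum to 1 and have bounded overlap. They obey $|\chi_n^{(j)}|\le C\nu^j$ for $j\le2$ and $|\chi_n^{(j)}|\le(2\ell/d)^j$ for $j\le\ell$.

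Write $z=Z+r$, with $Z=\sum\chi_nZ_n$ and $r=\sum\chi_nr_n$. Subtracting a common constant from the $Z_n$ does not change the derivatives of $Z$. The Cauchy and Leibniz formulas therefore give

$$
\|Z^{(\ell)}\|\le C\nu(C\ell\nu)^\ell,\qquad\|\ddot r\|_*\le C\varepsilon\nu^2.
$$

Fix a smooth even $\Phi$ with $0\le\Phi\le1$, equal to 0 for $|\omega|\le1$ and to 1 for $|\omega|\ge2$. Let $\Pi_\Omega$ be the time filter with multiplier $\Phi(\omega/\Omega)$. Then $\Pi_\Omega x=x-\varrho*x$, where $\varrho$ is a Schwartz kernel of width $1/\Omega$.

The multiplier $\Phi(\omega)/\omega^j$, $j\ge1$, has a bounded, rapidly decreasing kernel of $L^1$ norm at most $C(1+j)$. Apply this to $Z$ with $j=\ell-1,\ell$, where $\ell\simeq c\Omega/\nu$, and to $r$ with $j=1,2$. For $g=\Pi_{\Omega/8}z$ we find

$$
\Omega\|g\|+\|\dot g\|\le C\nu^2\big(e^{-c\Omega/\nu}+\varepsilon\Omega^{-1/2}\big),\qquad\|g\|_*\le C\big(\nu e^{-c\Omega/\nu}+\varepsilon\nu^2\Omega^{-2}\big).\tag{S2}
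$$

The same bounds hold for $h=\Pi_\Omega z=\Pi_\Omega g$.

*The energy flux.* The slow part $y=z-g$ has frequencies at most $\Omega/4$, so $\Pi_\Omega(y_j^3)=0$. Write $z_j^3-y_j^3=K_jg_j$, where $K_j=z_j^2+z_jy_j+y_j^2$. Then $|K_j|\le C\nu^2$, $|\dot K_j|\le C\nu^3$, and

$$
\Pi_\Omega(z_j^3)=K_jh_j+R_j,\qquad R_j(t)=\int\varrho(t-s)[K_j(t)-K_j(s)]g_j(s)\,ds.
$$

Differentiation gives $|\dot R_j|\le C\nu^3(|\varrho|+|t\dot\varrho|)*|g_j|$. This kernel has an $L^1$ norm independent of $\Omega$. Define

$$
\mathcal E=\tfrac12\sum_k|\Pi_\Omega b_k|^2+\tfrac12\|\dot h\|^2+\tfrac\kappa2\,h\cdot\mathcal Lh+\sum_j\big(\tfrac12K_jh_j^2+h_jR_j\big).
$$

When $\Pi_\Omega$ is applied to Eqs. (2), the linear terms cancel in the energy balance, and

$$
\dot{\mathcal E}=\sum_j\big(\tfrac12\dot K_jh_j^2+h_j\dot R_j\big).
$$

By Eq. (S2),

$$
|\mathcal E(t)-\mathcal E(0)|\le CE(1+t)\big(\nu e^{-c\Omega/\nu}+\varepsilon^2\nu^3\Omega^{-4}\big).\tag{S3}
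$$

Again by Eq. (S2), all terms of $\mathcal E$ but the first are bounded by $CE(e^{-c\Omega/\nu}+\varepsilon^2/\Omega)$. By Eq. (S1), the sequence $\Pi_\Omega b_k$ differs from $\Phi(\omega_k/\Omega)b_k$ by at most $C\varepsilon\nu^2\Omega^{-1/2}$ in $\ell^2$. Finally, $\frac12\sum_k\Phi(\omega_k/\Omega)^2|b_k|^2$ lies between $U_>(2\Omega)$ and $U_>(\Omega)$.

The triangle inequality now bounds $\sqrt{U_>(2\Omega,t)}-\sqrt{U_>(\Omega,0)}$ by the square root of the error term in Eq. (3). Squaring proves Theorem 1. ∎

### Optimality of the frequency scale

Take a thin plate in an empty cavity, and give it all the energy $E\gg1$ as kinetic energy. For $t\le1$ we have $F=-\frac\pi2\varepsilon^2\dot z_1$. The quantity $e_1=\dot z_1^2/2+z_1^4/4$ then obeys $\dot e_1\ge-Ce_1-C\nu^3$, so $e_1\ge cE$.

Integrating $\frac d{dt}(z_1\dot z_1)$ gives $\int_0^1\dot z_1^2=\frac43\int_0^1e_1+O(\nu^3)$. Hence $U(1)=\frac\pi2\varepsilon^2\int_0^1\dot z_1^2\ge c\varepsilon^2E$.

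On the other hand, $b_k(1)=i\varepsilon\int_0^1e^{-i\omega_k(1-s)}\dot z_1\,ds$. Integration by parts and Bessel's inequality bound the energy below any $\Omega\ge1$ by $C\varepsilon^2\nu^2\Omega^2$. This is less than $U(1)/2$ when $\Omega$ is a small multiple of $\nu$.

### Construction of the cascade

We average over a periodic flow, as in Ref. [5], and follow a constrained ground state of the averaged system. The method is that of linear [13] and nonlinear [14] adiabatic theory. We give the estimates directly, because every loss must be polynomial in $\Omega$.

Set $\eta=\Omega^{-q}$, $\tau=\varepsilon^2t$, and $s=\eta\tau$. A prime denotes $d/d\tau$. A quantity is *tame* if it and the finitely many derivatives we use are bounded by a power of $\Omega$. It is *tamely positive* if it is also bounded below by such a power. The symbol $O_*$ hides a power of $\Omega$. This power never depends on $p$, and it depends on $q$ only in errors that contain $\varepsilon$. We choose $q$ large, then $p$, then $\Omega$.

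The modes $k>\Omega^4$ contribute less than any inverse power of $\Omega$ to $\sum a_kq_k$, by energy conservation and smoothness of the bump. We start them empty and absorb their effect in the errors. Let $Q=\sum_{k\le\Omega^4}a_kq_k$.

**1. The resonant oscillation.** Write $z=z_1$ and $y=z_2$. At fixed $y$ and $\varepsilon=0$, the first plate oscillates about an equilibrium $X(y)$, which increases with $y$. The displacement $x=z-X$ obeys

$$
\ddot x+(3X^2+\kappa)x+3Xx^2+x^3=0.
$$

Let $(I,\phi)$ be its action and angle, with $\phi=0$ at the right turning point. Let $H_p(I,y)$ be its energy, including $y^4/4$.

At $X=0.1$ the linear frequency is $\omega_0=2/5$. The frequency shift per squared amplitude is $\frac3{8\omega_0}(1-10X^2/\omega_0^2)>0$ [15]. For $X$ slightly below $0.1$, the condition $\partial_IH_p=\omega_0$ therefore defines a decreasing function $I_r(y)$, and $\beta=\omega_0^{-2}\partial_I^2H_p(I_r,y)\ge c$. Fix a small $\rho$, independent of $\Omega$. Let $I_r$ fall from $2\rho^2$ to $\rho^2$ on the interval $[y_0,y_1]$.

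The resonant orbit is analytic in $\sqrt I\,e^{\pm i\phi}$. Its Fourier coefficients therefore satisfy $|x_j|\le(C\rho)^{|j|}$, with $x_0=O(\rho^2)$ and $x_1\ge c\rho$. For $2\le j\le5$,

$$
(j^2-1)\omega_0^2x_j=3X\sum x_{j_1}x_{j_2}+\sum x_{j_1}x_{j_2}x_{j_3}+O(\rho^{j+2}),
$$

where the sums run over positive indices adding up to $j$. All terms in the sums are positive. The stiffness $K=3z^2+\kappa$ thus has real Fourier coefficients with

$$
K_0=\omega_0^2+O(\rho^2),\qquad|K_j|\le(C\rho)^{|j|},\qquad K_5\ge c\rho^5.\tag{S4}
$$

**2. Averaging.** Label each mode by the unique $\lambda\in\frac12+2\mathbb Z$ with $|\lambda|=\omega_k$. Put $\xi_\lambda=b_k/\sqrt{2\omega_k}$ if $\lambda>0$, and the complex conjugate if $\lambda<0$. Regard $\lambda$ and $n=\operatorname{sgn}\lambda$ as diagonal matrices. Hamilton's equations read $in\dot\xi=\partial H/\partial\bar\xi$. We have $U=\langle\xi,|\lambda|\xi\rangle$, and we define $N=\langle\xi,n\xi\rangle$.

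Passing to $(I,\phi)$ shifts $P_2$ by a bounded function. Let $w$ be the shifted momentum divided by $\sqrt{m_2}$, so that $\{y,w\}=\eta\varepsilon^2$. Put

$$
H_0=\omega_0I+U,\qquad H_s=\tfrac12w^2+H_p(I_r,y)-\omega_0I_r.
$$

Expand $H-H_0-H_s$ in powers $\varepsilon^a(I-I_r)^b$. The terms with $a=0$ have $b\ge2$ and commute with $H_0$.

The flow of $H_0$ has period $20\pi$. Any term can therefore be replaced by its average through a Lie transform with a tame generator, without small denominators. Do this for the six pairs with $a\ge1$ and $a+b\le3$, in lexicographic order. Each step creates only later terms and preserves the class $a+b\ge4$. The full change of variables is $O_*(\varepsilon)$ close to the identity.

The averages with $a=1$ vanish, because $\omega_k\notin\omega_0\mathbb Z$. Up to a function of $(y,w)$, the term $(a,b)=(2,0)$ is the usual second-order average $\frac12\overline{Q^2}-\frac12\overline{Q\tilde P}$. Here $\tilde P=\dot{\tilde z}+Q$, and $\tilde z$ is the forced response, $\ddot{\tilde z}+K\tilde z=-\dot Q$. This average equals $\frac12\overline{\dot Q\tilde z}$. At $\phi=0$ it is the form $\langle\xi,A\xi\rangle$, where $A$ is the real symmetric matrix

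$$
A_{\lambda\lambda'}=\tfrac12a_\lambda a_{\lambda'}n_\lambda n_{\lambda'}|\lambda\lambda'|^{1/2}\,\mathcal G_{\lambda\lambda'},\qquad\mathcal G=(-\partial_t^2-K)^{-1}.
$$

The operator $\mathcal G$ acts on the frequencies $\frac12+\omega_0\mathbb Z$. This set avoids $\pm\omega_0$. It is also disjoint from its negative, so no terms $\xi\xi$ or $\bar\xi\bar\xi$ survive.

Now set $\phi=\omega_0(t+\theta)$ and $\omega_0(I-I_r)=\varepsilon\zeta$, and remove the free factor $e^{-i\lambda t}$ from $\xi$. Start the heavy plate at $(y,w)=(y_0,1)$. As long as $|\zeta|\le1$, the pair $(y,w)$ and its first derivative follow the flow of $H_s$ in the time $s$, up to $O_*(\varepsilon)$. That flow reaches $y_1$ at some $s_1\le1$. Along it, $A$, $\beta$, and $U_*=\mathrm{const}-\omega_0I_r$ become functions of $s$. The remaining equations are

$$
\varepsilon\theta'=\partial_\zeta G+O_*(\varepsilon^2),\qquad\varepsilon\zeta'=-\partial_\theta G+O_*(\varepsilon^2),\qquad in\xi'=\partial_{\bar\xi}G+O_*(\varepsilon^2),\tag{S5}
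$$

$$
G=\tfrac12\beta\zeta^2+W+\varepsilon G_1,\qquad W=\langle e^{i\lambda\theta}\xi,Ae^{i\lambda\theta}\xi\rangle-\eta\,\theta\,\partial_sU_*.\tag{S6}
$$

The function $G_1(\zeta,\theta,\xi,\tau)$ and its first derivatives are $O_*(1)$. It collects the third-order averages and the deviation of $(y,w)$.

We need the size of $A$. Let $\mathcal G_0=(\lambda^2-K_0)^{-1}$ and $\tilde K=K-K_0$, so that $\mathcal G=\mathcal G_0+\mathcal G_0(\tilde K+\tilde K\mathcal G\tilde K)\mathcal G_0$. Weight the $j$th diagonal of a matrix by $(1+|j|)^2(C_1\rho)^{-|j|}$. By Eq. (S4), the Neumann series converges in this weighted norm if $C_1$ is large and $\rho$ is small. The $j$th diagonal of $\tilde K\mathcal G\tilde K$ is then $O((C_1\rho)^{|j|}\lambda^{-2})$, and its main diagonal is $O(\rho^2\lambda^{-2})$. Consequently

$$
A_{\lambda\lambda}=a_\lambda^2\Big[\frac{|\lambda|}{2(\lambda^2-K_0)}+O(\rho^2|\lambda|^{-5})\Big],\qquad|A_{\lambda\lambda'}|\le\frac{(C\rho)^{5m}}{|\lambda\lambda'|^{3/2}},\qquad A_{\lambda,\lambda+2}\ge\frac{c\rho^5}{\lambda^3}.\tag{S7}
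$$

Here $|\lambda-\lambda'|=2m>0$. The last bound holds for large $\lambda\le10\Omega$, where $a_\lambda=1+O(\Omega^{-4})$.

**3. The ground state.** Fix a large constant $\Lambda_0$, and let $\Lambda_0\le\Lambda\le3.1\Omega$. Consider

$$
L=A+\Delta|\lambda|-\mu n,\qquad\Delta=\frac1{2\Lambda^2},\qquad|\mu-\Lambda^{-1}|\le\Lambda^{-3}.
$$

Let $B$ be the pair of labels enclosing $\Lambda$. We use the identity

$$
\frac1{2|\lambda|}+\Delta|\lambda|=\frac1\Lambda+\frac{(|\lambda|-\Lambda)^2}{2|\lambda|\Lambda^2}.
$$

For positive $\lambda\notin B$ the last fraction is at least $1.9\Lambda^{-3}$. For negative $\lambda$ the term $-\mu n$ is positive, and for $|\lambda|>3\Lambda$ the term $\Delta|\lambda|$ dominates $\mu$. In all cases,

$$
L_{\lambda\lambda}\ge c\big(|\lambda|^{-3}+|\lambda-\Lambda|\Lambda^{-3}\big),\qquad\lambda\notin B.\tag{S8}
$$

By Eq. (S7), the off-diagonal part of $L$ is bounded as a quadratic form by $C\rho^5|\lambda|^{-3}$. The block outside $B$ is therefore at least half its diagonal. Its Schur complement is the $2\times2$ matrix $L_{BB}+O(\rho^{10}\Lambda^{-3})$.

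The eigenvalues of this matrix differ by at least twice its off-diagonal entry, hence by $c\rho^5\Lambda^{-3}$. The lower one is positive at the left end of the interval for $\mu$. It is negative at the right end, as the diagonal entry nearest to $\Lambda$ shows. Thus, for some $\mu$, we have $L\ge0$ with a simple real null vector $\psi$ and a tamely positive gap.

Eliminating the components outside $B$ and using Eq. (S8), we get

$$
\sum_{\lambda\notin B}|\lambda-\Lambda|\,\psi_\lambda^2\le C\rho^{10}|\psi|^2,\qquad N(\psi)\ge\tfrac12|\psi|^2,\qquad\frac{U(\psi)}{N(\psi)}=\Lambda+O(1).\tag{S9}
$$

Since $N(\psi)>0$, the lowest eigenvalue of $L$ has negative slope in $\mu$ at every zero. So $\mu$ is unique and depends smoothly on the parameters.

Let $\lambda_0\in B$ label the largest component of $\psi$. Row $\lambda_0+2$ of $L\psi=0$, together with Eq. (S7), shows that the other components have norm at least $\Omega^{-C}|\psi|$. Hence the angle between $\psi$ and $\lambda\psi$ is at least $\Omega^{-C}$. Also, $L$ is tamely positive on $(n\psi)^\perp$. It follows that the real linear map

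$$
(v,\hat\Delta,\hat\mu)\mapsto\big(Lv+(\hat\Delta|\lambda|-\hat\mu n)\psi,\ \langle n\psi,v\rangle,\ \langle|\lambda|\psi,v\rangle\big)\tag{S10}
$$

has a tame inverse. In particular, $U/N$ has nonzero derivative in $\Lambda$.

Choose $J=\omega_0\rho^2/(3\Omega-2\Lambda_0)$ and $U_*(0)=2\Lambda_0J$, so that $U_*(s_1)=3\Omega J$. By Eq. (S9) and the implicit function theorem, there is a tame family $\psi(s)$ with $N(\psi)=J$ and $U(\psi)=U_*(s)$. Its energy is $O(1/\Omega)$ at $s=0$. At $s=s_1$, an energy of at least $\omega_0\rho^2/2$ lies above $2\Omega$. It remains to show that a true solution follows this family.

**4. An approximate solution.** We correct $\psi,\Delta,\mu$ to polynomials $\Psi,\Delta,\mu$ of degree 7 in $\eta$, such that, up to $O_*(\eta^8)$,

$$
i\eta n\,\partial_s\Psi=(A+\Delta|\lambda|-\mu n)\Psi,\qquad N(\Psi)=J,\qquad U(\Psi)=U_*.\tag{S11}
$$

At order $j$, the first equation is $L\Psi_j+(\Delta_j|\lambda|-\mu_jn)\psi=R_j$, with $R_j$ known. Its real part and the two constraints are solved by inverting (S10).

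The imaginary part requires $\langle\psi,\mathrm{Im}R_j\rangle=0$. To check this, pair the residual of the previous approximation with that approximation. The imaginary part of the product is $\frac\eta2\partial_sN(\Psi)=O(\eta^{j+1})$, which gives the condition.

Put $\theta_a=-\int\Delta\,d\tau$, $\gamma_a=\int\mu\,d\tau$, and $\xi_a=e^{-i\lambda\theta_a-i\gamma_a}\Psi$. Pairing Eq. (S11) with $i\lambda\Psi$ gives $\partial_\theta W=O_*(\eta^8)$ at $(\theta_a,\xi_a)$. Moreover,

$$
\partial_\theta^2W=2\langle\lambda\psi,L\lambda\psi\rangle+O_*(\eta)
$$

is tamely positive. For $\xi$ near $\xi_a$, the function $W$ thus has a unique local minimum $\theta=\Theta(\xi,s)$ near $\theta_a$. Call its value $\bar W(\xi,s)$. Then $\xi_a$ solves the reduced equation $in\xi'=\partial_{\bar\xi}\bar W$ up to $O_*(\eta^8)$.

**5. Linear stability.** Write $\xi=e^{-i\lambda\theta_a-i\gamma_a}(\Psi+u)$. In this frame the reduced Hamiltonian is $\bar W+\Delta U-\mu N$. We claim that its linearization, after terms $O_*(\eta^8|u|)$ are discarded, has propagator $O_*(\eta^{-2})$ for $0\le s\le s_1$.

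The reduced vector field is equivariant under the flows of $N$ and $U$. Therefore $e_1=i\Psi$ and $e_2=i\lambda\Psi$ solve the linearized equation up to $O_*(\eta^8)$. They are symplectically orthogonal.

Let $\mathbb J=-in$, and let $V(s)$ be the real orthogonal complement of $e_1,e_2,\mathbb Je_1,\mathbb Je_2$. Form a tame symplectic frame from the $e_i$, their duals in the span of the $\mathbb Je_i$, and a parallel-transported orthonormal basis of $V$ [13]. Call the coordinates $(\sigma,\pi,v)$. Up to the discarded terms, the quadratic Hamiltonian does not contain $\sigma$, so

$$
\pi'=0,\qquad v'=\mathbb JS(s)v+O_*(|\pi|),\qquad\sigma'=O_*(|v|+|\pi|).\tag{S12}
$$

At $\eta=0$, the form $S$ is proportional to the restriction to $V$ of

$$
\min_{x\in\mathbb R}\,\langle u+ix\lambda\psi,\,L(u+ix\lambda\psi)\rangle.
$$

On $V$ we have $\mathrm{Im}\,u\perp\psi,\lambda\psi$ and $\mathrm{Re}\,u\perp n\psi$. The gap of $L$ and Eq. (S9) then make $S$ tamely positive. This persists under the $O_*(\eta)$ corrections.

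Consider $v'=\mathcal Bv$ with $\mathcal B=\mathbb JS$. The matrix $\mathcal B$ is antisymmetric in the scalar product defined by $S$. Its eigenvalues are imaginary, with modulus at least $\Omega^{-C}$. Let $\mathcal P$ project on those in the upper half plane. Since $\partial_s\mathcal P$ is block off-diagonal, the equation $[\mathcal B,Y]=\partial_s\mathcal P$ has a tame solution. Then $v_+=(\mathcal P+\eta Y)v$ obeys

$$
v_+'=\mathcal Bv_++\eta^2(\partial_sY)v.
$$

The Hermitian form $-i\langle v_+,\mathbb Jv_+\rangle$ on the complexified space is preserved by $\mathcal B$ and is tamely positive on the range of $\mathcal P$. For real $v$ we have $|\mathcal Pv|\ge|v|/2$. The form is therefore equivalent to $|v|^2$ up to powers of $\Omega$, and its logarithmic derivative is $O_*(\eta^2)$.

It follows that the propagator of $\mathcal B$ is $O_*(1)$ for $\tau\le1/\eta$. Two integrations in Eq. (S12) prove the claim.

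**6. Phase locking.** Return to Eqs. (S5), and put $x=\theta-\Theta$. Start from $u=x=\zeta=0$. We work on the time interval on which $|u|\le\eta^4$ and $|x|+|\zeta|\le\varepsilon^{1/3}$.

Let $\alpha=\partial_\theta^2W$ at $\Theta$, and let

$$
e=G-\bar W=\tfrac12\beta\zeta^2+\tfrac12\alpha x^2+O_*(\varepsilon).
$$

Let $D$ denote the total $\tau$ derivative along the reduced flow. The part of $\xi'$ linear in $x$ is $-\alpha x$ times the Hamiltonian vector field of $\Theta$. Since $\{\Theta,\Theta\}=0$, we have $\Theta'=D\Theta+O_*(x^2+\varepsilon)$. Equations (S5) now give

$$
e'=\varepsilon\zeta'D\Theta+\tfrac12\zeta^2D\beta+\tfrac12x^2D\alpha+O_*(\varepsilon),\qquad\varepsilon(x\zeta)'=\beta\zeta^2-\alpha x^2+O_*(\varepsilon).
$$

Hence the corrected action

$$
\frac1{\sqrt{\alpha\beta}}\Big[e-\varepsilon\zeta D\Theta-\frac\varepsilon4\,x\zeta\,D\ln\frac\beta\alpha\Big]
$$

has derivative $O_*(\varepsilon)$. It follows that $|x|+|\zeta|=O_*(\varepsilon^{1/2})$, and that $\xi$ solves the reduced equation up to $O_*(\varepsilon^{1/2})$.

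For large $p$, this last error is below $\eta^8$. The terms quadratic in $u$ are $O_*(\eta^8)$ as well. Duhamel's formula and step 5 yield

$$
|u|=O_*(\eta^{-1}\eta^{-2}\eta^8)=O_*(\eta^5).
$$

For large $q$ and $p$, both working assumptions are strictly improved, so they hold up to $s_1$.

Thus the mode energies of the true solution differ from those of $\psi(s)$ by a total of $O_*(\eta)+O_*(\varepsilon)=o(1/\Omega)$. The total energy is below 1, because $w(0)=1$ and the potential energies are small. This proves Theorem 2, with $c_0=\omega_0\rho^2/4$ and $t_1=s_1/(\eta\varepsilon^2)$. ∎
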